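# A Short Proof That Insertion Sort Optimally Sorts Evolving Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besa, Devanny, Eppstein, Goodrich and Johnson proved that repeated insertion sort keeps a list within $O(n)$ inversions of a hidden order that undergoes one random adjacent swap after each comparison. We give a short, self-contained proof based on two elementary potentials. The same proof works for any constant number of swaps per comparison, a case they left open.

## 1. Introduction

### The model

There are $n\ge2$ items with a hidden ranking $r$, a bijection from the items to $\{1,\dots,n\}$. A *swap* chooses $k\in\{1,\dots,n-1\}$ uniformly, independently of the past, and interchanges the ranks of the items ranked $k$ and $k+1$. Repeated insertion sort maintains a list of the items by running the following *round* again and again.

```
for i = 2, ..., n:
    x := the item in position i
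    while x has a left neighbour z and r(x) < r(z):
        exchange x and z in the list
```

Throughout, *exchanges* alter the list and *swaps* alter the ranking. A *step* consists of one evaluation of the while-test, the resulting exchange if there is one, and then $\alpha$ successive swaps. As in [2], a test counts as a step even if $x$ has no left neighbour. The proof is unchanged if such tests are free.

A pair of items is *inverted* if the list and the ranking order it differently. Let $I_t$ be the number of inverted pairs (the Kendall tau distance) at time $t$, that is, after $t$ steps.

### Previous results

Anagnostopoulos, Kumar, Mahdian and Upfal [1] introduced the model. They proved an $\Omega(n)$ lower bound for every algorithm and achieved $O(n\log\log n)$ with interleaved quicksorts.

Besa, Devanny, Eppstein, Goodrich and Johnson [2, Theorem 1] closed the gap. For $\alpha=1$ and each $t\ge Cn^2$, they showed that repeated insertion sort has $I_t=O(n)$ with exponentially high probability. Their proof gives failure probability $e^{-\Omega(n^{1/6})}$. They left larger constants $\alpha$ open, and experiments [3] suggest that the linear bound persists.

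Giakkoupis, Kiwi and Los [4] obtained $O(n)$ with high probability for every constant $\alpha$, and for more general perturbations. Their result concerns a different algorithm, which compares a uniformly random adjacent pair in each step. To my knowledge, the proof in [2] is the only previous one for insertion sort.

### What is new

**Theorem.** *Let $n\ge2$ and $\alpha\ge1$ be integers, and let the initial list and ranking be arbitrary. For every $t\ge 2I_0$, and in particular for every $t\ge n^2$,*
$$
\Pr\bigl[I_t>1040\,\alpha^2 n\bigr]\;\le\;2n^2e^{-5\sqrt n}+4n^4e^{-n/16}\;=\;e^{-\Omega(\sqrt n)}.
$$

The case $\alpha=1$ is the main theorem of [2], with a smaller failure probability. The case $\alpha\ge2$ answers their question about larger swap rates.

The main contribution is the simpler proof. The argument in [2] simulates the rest of a round with the ranking frozen and builds a Cartesian tree of the result. It charges "blocked" and "stuck" inversions to counters, maintains the counters through a case analysis of changes to the tree, and compares them with an adversarial balls-and-bins process. A separate Poisson approximation counts the swaps that remove inversions.

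We replace all of this with two observations.

1. **A short round ends with few inversions.** For each item, take the least rank among the item itself and the already inserted items to its right. The algorithm never changes these minima. A swap lowers their sum by at most $1$ in expectation.
2. **A long round makes progress.** A round exchanges each pair at most once, whereas a long sequence of swaps mostly repeats the same pairs.

The distinction between short and long rounds, and the relevance of right-to-left minima, come from [2]. Potentials that separate the algorithm's moves from the random ones appear, in a different form, in [4]. No result of either paper is used.

## 2. Preliminaries

A pair can be exchanged only during the insertion of whichever of its items came later in the list at the start of the round. That item moves only left during its insertion. Each insertion also has just one failed test. Hence:

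> **(R)** In a round, no pair is exchanged twice, and at most $n-1$ steps make no exchange.

In particular, a round has at most $\binom n2+n-1\le n^2$ steps. The threshold between short and long rounds will be
$$\ell=260\,\alpha n .$$

Our only probabilistic tool is a standard Bernstein-type inequality (cf. [5]). We include its proof.

**Lemma 1.** *Let $b>0$, and let $Z_1,\dots,Z_m$ be an adapted sequence of random variables with $Z_i\le b$, $\mathbb E[Z_i\mid\text{past}]\le a$ and $\mathbb E[Z_i^2\mid\text{past}]\le b$. Then*
$$\Pr\Bigl[\sum_i Z_i\ge(a+2)m\Bigr]\le e^{-m/b}.$$

*Proof.* Since $e^y\le1+y+y^2$ for $y\le1$, we have $\mathbb E[e^{Z_i/b}\mid\text{past}]\le 1+(a+1)/b\le e^{(a+1)/b}$. So $\mathbb E\,e^{\sum_i Z_i/b}\le e^{(a+1)m/b}$. Apply Markov's inequality. ∎

## 3. A short round ends with few inversions

**Lemma 2.** *Fix a time $s$. The probability that a round starts at time $s$, lasts at most $\ell$ steps, and ends with more than $3\alpha\ell$ inversions is at most $e^{-5\sqrt n}$.*

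*Proof.* Condition on a history in which a round starts at time $s$. Call the first item of the starting list *placed*. Every other item becomes placed at the moment its while-test fails. Thus everything to the left of the item being inserted is placed. At any moment of the round, define
$$
\mu(y)=\min\{r(z): z=y,\ \text{or $z$ is placed and to the right of $y$}\},
\qquad
\Phi=\sum_y\bigl(r(y)-\mu(y)\bigr).
$$

At the start of the round, $\Phi=0$. At the end, all items are placed. The items to the right of $y$ that are inverted with $y$ then have distinct ranks in $[\mu(y),r(y))$. So **the round ends with at most $\Phi$ inversions.**

*The algorithm changes no value of $\mu$.* Let $x$ be the item being inserted. There are two operations to check.

- **$x$ is exchanged with its left neighbour $z$.** Since $x$ is not placed, only the set defining $\mu(x)$ changes. It gains $r(z)>r(x)\ge\mu(x)$, so its minimum stays the same.
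- **$x$ becomes placed.** This adds $r(x)$ to the set defining $\mu(y)$ for each $y$ to the left of $x$. If there is such a $y$, then $x$ stopped at a placed left neighbour $z$ with $r(z)<r(x)$. Either $z=y$ or $z$ is to the right of $y$. So $\mu(y)\le r(z)<r(x)$, and again the minimum stays the same.

*A swap raises $\Phi$ by at most $1$ in expectation.* Let $N_v$ be the number of items $y$ with $\mu(y)=v$. A swap of ranks $k$ and $k+1$ preserves $\sum_y r(y)$, and it can lower $\mu(y)$ only from $k+1$ to $k$. So it raises $\Phi$ by at most $N_{k+1}$. The item of rank $1$ is counted in $N_1$, so
$$
\frac1{n-1}\sum_{k=1}^{n-1}N_{k+1}\le1. \tag{1}
$$

*Concentration.* Put $m=\alpha\ell$ and $b=3\sqrt m$. The items counted by $N_v$ have distinct ranks, all at least $v$, so $\Phi\ge0+1+\dots+(N_v-1)$. Whenever $\Phi\le3m$, it follows that $N_v\le1+\sqrt{6m}\le b$ for all $v$.

For $1\le i\le m$, let the $i$-th swap after time $s$ be at ranks $k,k+1$. If this swap belongs to the round and $\Phi\le3m$ just before it, let $Z_i$ be the value of $N_{k+1}$ just before it. Otherwise let $Z_i=0$. Then $0\le Z_i\le b$, and (1) gives $\mathbb E[Z_i\mid\text{past}]\le1$. Hence also $\mathbb E[Z_i^2\mid\text{past}]\le b$.

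On the event in the lemma, $\Phi$ exceeds $3m$ within the first $m$ swaps of the round. Considering the first moment at which it does so shows that $\sum_i Z_i>3m$. By Lemma 1 this has probability at most $e^{-\sqrt m/3}\le e^{-5\sqrt n}$, since $m\ge260n$. ∎

## 4. A long round makes progress

The next lemma concerns only the ranking. It uses the familiar device of applying a truncated distance function to a random walk.

**Lemma 3.** *Let $d,m\ge1$ be integers, and let $X$ be the number of distinct pairs of items swapped during a fixed interval of $m$ consecutive swaps. Then*
$$\Pr\bigl[X>dn+4m/d\bigr]\le e^{-m/(4d^2)}.$$

*Proof.* Give each pair the *weight* $\min(g,d)$, where $g$ is the number of items currently ranked strictly between its two items. Let $U$ be the total current weight of the distinct pairs swapped so far in the interval. Initially $U=0$, and a pair has weight $0$ when it joins the sum. At most $dn$ pairs have weight less than $d$, so at the end
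$$X\le dn+U/d. \tag{2}$$

Consider the effect of one swap on a pair already in the sum.

- A weight equal to $d$ cannot increase.
- A weight strictly between $0$ and $d$ falls by $1$ under exactly two of the $n-1$ possible swaps and rises by $1$ under at most two. Its expected change is at most $0$.
- A weight equal to $0$ rises by $1$ with probability at most $2/(n-1)$. There are at most $n-1$ such pairs.

Therefore the change $\Delta U$ satisfies $\mathbb E[\Delta U\mid\text{past}]\le2$.

When $x$ and $y$ are swapped, the pairs $\{x,z\}$ and $\{y,z\}$ trade weights for each other item $z$, and no other weight changes. These two weights differ by at most $1$. Both equal $d$ unless $z$ is among the $d$ items ranked just below $x,y$ or the $d$ items ranked just above them. So $|\Delta U|\le2d$.

By Lemma 1 with $a=2$ and $b=4d^2$, the final value of $U$ is less than $4m$ except with probability at most $e^{-m/(4d^2)}$. Now use (2). ∎

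**Lemma 4.** *Fix a time $s$ and an integer $T\ge\ell$. The probability that steps $s+1,\dots,s+T$ lie in one round and $I_{s+T}>I_s-T/2$ is at most $e^{-n/16}$.*

*Proof.* Let $X$ be the number of distinct pairs swapped during these steps. Apply Lemma 3 with $m=\alpha T$ and $d=32\alpha$. It gives
$$X\le32\alpha n+T/8, \tag{3}$$
except with probability at most $e^{-T/(4096\alpha)}\le e^{-n/16}$.

Suppose that (3) holds and that the steps lie in one round. Call a pair *stable* if it is not one of these $X$ pairs. The true order of a stable pair is constant throughout the steps. By (R), we have the following.

- At least $T-n-X$ stable pairs are exchanged. Each is exchanged once, so it is inverted at time $s$ and not at time $s+T$.
- At least $I_{s+T}-X$ stable pairs are inverted at time $s+T$. By the previous point these were not exchanged, so they too were inverted at time $s$.

The two families are disjoint, so $I_s\ge(T-n-X)+(I_{s+T}-X)$. Using (3) and $T\ge260\alpha n$,
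$$
I_{s+T}\;\le\;I_s-T+n+2X\;\le\;I_s-\tfrac34T+65\alpha n\;\le\;I_s-T/2. \qquad ∎
$$

## 5. Proof of the theorem

Fix $t\ge2I_0$ and let $W$ be the time interval $[\max(0,t-2n^2),\,t]$. Exclude the event of Lemma 2 for every $s\in W$ with $s<t$. Exclude the event of Lemma 4 for every $s$ and $T\ge\ell$ with $s,s+T\in W$. The excluded events have total probability at most $2n^2e^{-5\sqrt n}+4n^4e^{-n/16}$. The rest of the argument is deterministic.

Let $s_0<\dots<s_q$ be the times in $W$ at which rounds start. We show by induction that
$$
I_{s_j}\le\max\Bigl\{3\alpha\ell,\ \frac{t-s_j}{2}\Bigr\}\qquad(0\le j\le q). \tag{4}
$$

*Base case.* If $t\le2n^2$, then $s_0=0$ and $I_0\le t/2$. Otherwise $s_0\le t-n^2$, because a round has at most $n^2$ steps. Then $I_{s_0}\le\binom n2\le(t-s_0)/2$.

*Inductive step.* Let $T=s_{j+1}-s_j$. If $T\le\ell$, then $I_{s_{j+1}}\le3\alpha\ell$ by Lemma 2. If $T>\ell$, the left side of (4) drops by at least $T/2$ by Lemma 4, while the right side drops by at most $T/2$.

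Finally, let $T=t-s_q$ be the number of steps taken in the unfinished round. If $T\ge\ell$, then (4) and Lemma 4 give $I_t\le3\alpha\ell$. If $T<\ell$, then (4) gives $I_{s_q}\le3\alpha\ell$. Each step adds at most $\alpha$ inversions, so $I_t\le4\alpha\ell$.

In both cases $I_t\le4\alpha\ell=1040\,\alpha^2n$. ∎

## 6. Remarks

**Starting with quicksort.** For $\alpha=1$, one run of randomized quicksort takes $O(n\log n)$ steps and leaves $O(n\log n)$ inversions, with high probability [1]. Our theorem requires only $t\ge2I_0$. Applying it to the resulting state therefore also recovers the second result of [2]: quicksort followed by repeated insertion sort reaches $O(n)$ inversions within $O(n\log n)$ steps, with high probability.

**Dependence on $\alpha$.** The linear dependence on $n$ is optimal by [1]. We do not claim that the factor $\alpha^2$ is optimal. The experiments in [3] suggest roughly linear growth in $\alpha$.
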